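\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title[Adjoint K\"ahler--Einstein metrics]{Adjoint K\"ahler--Einstein metrics and positivity of adjoint CM line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Yau--Tian--Donaldson correspondence for the equation $\Ric\omega=\Ric\eta=\omega-\eta$ on every polarized manifold $(X,L)$ with $K_X+L$ ample, with no restriction on automorphisms. As an application, we show that a single fiber carrying a solution forces positivity of the adjoint line bundle on the base of a family that appears in Hattori's work on special K-stability.
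\end{abstract}
\maketitle

\section{Introduction}

\subsection{Adjoint CM line bundles}
Let $\pi\colon(\cX,L)\to S$ be a polarized family of relative dimension $n$ such that $M:=K_{\cX/S}+L$ is $\pi$-ample. We call
\[
\Lambda_\pi:=\frac{\pi_*(M^{n+1})}{(n+1)M_s^n}-\frac{\pi_*(L^{n+1})}{(n+1)L_s^n}
\]
the \emph{adjoint CM line bundle}. If $L$ is replaced by $\lambda L$, its class tends to a positive multiple of the CM class as $\lambda\to\infty$. Hattori \cite[Theorem 1.5]{Ha} proved that $\Lambda_\pi$ is ample for maximally varying klt families over a projective base, provided that $\delta(X_s,L_s)>1$ for all $s$. This is one of the two ingredients of his theorem on specially K-stable varieties. The hypothesis is sensitive to scaling: it always fails for $\lambda L$ when $\lambda$ is large. One is thus led to ask which metrics, and which stability condition, govern $\Lambda_\pi$.

Let $(X,L)$ be a polarized manifold with $M=K_X+L$ ample. An \emph{adjoint K\"ahler--Einstein metric} is a pair of K\"ahler forms $\omega\in2\pi c_1(L)$, $\eta\in2\pi c_1(M)$ with
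\begin{equation}\label{ake}
\Ric\omega=\Ric\eta=\omega-\eta .
\end{equation}
Equivalently, $\omega-\Ric\omega$ is positive and has constant determinant with respect to $\omega$. The cscK equation asks instead for constant trace.

Equation \eqref{ake} is a version with mixed signs of the coupled K\"ahler--Einstein equation of Hultgren--Witt Nystr\"om \cite{HWN}. Their equation requires $K_X$ or $-K_X$ to be ample, whereas \eqref{ake} makes sense for a multiple of any polarization on any projective manifold. It is also close in spirit to Dervan's critical metrics \cite{Der}, and the passage from $\omega$ to $\eta$ is a step of Rubinstein's Ricci iteration \cite{Ru}.

Yau--Tian--Donaldson correspondences for cscK metrics were recently obtained by Boucksom--Jonsson \cite{BJ25}, Darvas--Zhang \cite{DZ} and Trusiani \cite{Tr}. The closest to our work is \cite{DZ}, where the entropy is approximated by means of an auxiliary Aubin--Yau equation with a large parameter. Our functional is built on the same idea. With $K_X+L$ as the auxiliary class it is exactly convex, and we solve its own Euler--Lagrange equation, with no parameter assumed to be large.

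\subsection{Main results}
Let $\Gamma$ be the connected linear algebraic group generated by the holomorphic vector fields with zeros on $X$, and let $T\subset\Gamma$ be a maximal torus. The functional $D$ and its algebraic counterpart $D^{\NA}$ are given in Definitions \ref{def-D} and \ref{def-NA}.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety and $L$ an ample $\mathbb Q$-line bundle such that $K_X+L$ is ample. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $(X,L)$ has an adjoint K\"ahler--Einstein metric.
\item The adjoint Ding functional $D$ is $T$-coercive.
\item There is $\sigma>0$ such that $D^{\NA}\ge\sigma J_T^{\NA}$ on all $T$-equivariant semiample test configurations for $(X,L)$.
\end{enumerate}
In this case $\Gamma$ is reductive, and the metric is unique up to $\Gamma$.
\end{thm}

For families, one such fiber is enough, and no condition on the singularities of the other fibers is needed.

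\begin{thm}\label{pos}
Let $\pi\colon\cX\to S$ be a flat morphism of projective varieties with connected fibers, where $\cX$ is normal and $S$ is smooth. Suppose that $L$ and $K_{\cX/S}+L$ are $\pi$-ample $\mathbb Q$-line bundles, and that one fiber $(X_0,L_0)$ is smooth and satisfies the conditions of Theorem \ref{main}. Then $\Lambda_\pi$ is pseudo-effective. If moreover the group $\Gamma$ of $X_0$ is trivial and the Kodaira--Spencer map at $0$ is injective, then $\Lambda_\pi$ is big.
\end{thm}

\begin{cor}\label{ample}
Let $\pi\colon(\cX,L)\to S$ be a smooth polarized family over a projective variety with $K_{\cX/S}+L$ relatively ample. Suppose that every fiber satisfies the conditions of Theorem \ref{main} and has trivial $\Gamma$. If no curve in $S$ has mutually isomorphic general fibers, then $\Lambda_\pi$ is ample.
\end{cor}

The next statement shows that these conditions cover both ends of the scale.

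\begin{prop}\label{examples}
Let $(X,L)$ be a polarized manifold and let $\lambda\in\mathbb Q_{>0}$ be such that $K_X+\lambda L$ is ample.
\begin{enumerate}[\rm(1)]
\item If $\lambda<\delta(X,L)$, then $\Gamma$ is trivial and $(X,\lambda L)$ has an adjoint K\"ahler--Einstein metric.
\item If $\Gamma$ is trivial and $2\pi c_1(L)$ contains a cscK metric, then $(X,\lambda L)$ has an adjoint K\"ahler--Einstein metric $(\omega_\lambda,\eta_\lambda)$ for all large $\lambda$. The forms $\omega_\lambda/\lambda$ converge smoothly to the cscK metric.
\end{enumerate}
\end{prop}

By (1), Corollary \ref{ample} contains \cite[Theorem 1.5]{Ha} for smooth families without boundary. By (2), it also applies for large $\lambda$, where the $\delta$-invariant gives no information. Part (1) further shows that if $K_X$ is nef, then every small positive rational multiple of a polarization carries a canonical metric. This includes Ross's K-unstable polarizations on products of curves \cite{Ro}.

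These results do not settle the K-moduli conjecture. Theorem \ref{main} concerns smooth varieties, and we make no claim about compactness of moduli.

\subsection{Outline of the proof}
We follow the variational method of Berman--Boucksom--Jonsson \cite{BBJ}. A metric on $L$ determines a twisted K\"ahler--Einstein metric on $M$, and $D$ is the difference of their energies. Two facts replace the usual tools for Fano manifolds.
\begin{enumerate}[(i)]
\item The curvature identity of Schumacher and P\u aun makes $D$ convex along geodesics (Section \ref{sec-D}).
\item The slope of $D$ along a ray controls $D^{\NA}$ of the $m$-th multiplier ideal approximation of the ray, up to an error $O(1/m)$. This follows from H\"older's inequality (Section \ref{sec-slope}).
\end{enumerate}
We combine them in Section \ref{sec-ytd}. In Section \ref{sec-pos} we show that the fiberwise infimum of $D$ is a semipositive singular metric on $\Lambda_\pi$.

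\section{Preliminaries}

We work over $\mathbb C$. Until Section \ref{sec-pos}, $(X,L)$ is as in Theorem \ref{main}, $n=\dim X\geq 1$ and $M=K_X+L$.

\subsection*{Notations and conventions}
\begin{enumerate}[(i)]
\item We put $dd^c=\sqrt{-1}\partial\bar\partial$ and $\Delta_\omega=\operatorname{tr}_\omega dd^c$. We write $\nabla_\omega a$ for the $(1,0)$-gradient of $a$.
\item $T_c\subset T$ is the maximal compact torus. \emph{Invariant} means $T_c$-invariant.
\item Metrics on line bundles are written additively. We fix invariant smooth metrics $\phi_0$ on $L$ and $\psi_0$ on $M$ with K\"ahler curvature forms $\omega_0$ and $\eta_0$. Then $dV:=e^{\psi_0-\phi_0}$ is a volume form.
\item $\cE^1(L)$ is the space of $\omega_0$-psh functions of finite energy. The Monge--Amp\`ere measure $\MA_L$ has mass one, and $E_L$ is its primitive with $E_L(0)=0$. We use the same notation for $M$.
\item We put $J(u)=\sup u-E_L(u)$ and $\bar u=u-E_L(u)$.
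\end{enumerate}

\subsection{Finite energy potentials}
We use the following standard facts \cite{BBGZ,BBEGZ,Da,DR}.

\begin{enumerate}[(P1)]
\item The sets $\cE^1_C=\{\sup u\le C,\ E_L(u)\ge-C\}$ are compact in $L^1$. On them, $E_L$ is upper semicontinuous and $u\mapsto e^{-u}\in L^p$ is continuous for every $p<\infty$. Convergence for the Darvas metric $d_1$ means $L^1$-convergence together with convergence of $E_L$. If $u\le u'$, then $d_1(u,u')=E_L(u')-E_L(u)$.
\item $E_L$ is increasing and concave, and $E_L(u')-E_L(u)\le\int(u'-u)\MA_L(u)$. If $P$ denotes the psh envelope and $f$ is continuous, then the derivative of $E_L(P(u+tf))$ at $t=0$ is $\int f\,\MA_L(u)$.
\item A \emph{psh path} $U=(U_t)$ is an $S^1$-invariant $\omega_0$-psh function of $(x,\tau)$, where $t=-\log|\tau|^2$. The energy is convex along it. Two K\"ahler potentials are joined by a geodesic. It is Lipschitz in $t$, has constant $d_1$-speed, and is a uniform limit of smooth psh paths. Along it $E_L$ is affine, and so is $\sup_X$ if it starts at $0$. It is invariant if its endpoints are.
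\item For every $p>0$ there is $C_p$ such that $\log\int e^{-pu}dV\le C_p(1-E_L(u))$ whenever $\sup u=0$. This is the Moser--Trudinger inequality of \cite{BB}.
\item $T$ acts by $d_1$-isometries on $\{E_L=0\}$, and $C^{-1}J(u)-C\le d_1(0,\bar u)\le CJ(u)+C$.
\end{enumerate}
We put $d_T(u)=\inf_{g\in T}d_1(\bar u,g\cdot0)$. A functional is \emph{$T$-coercive} if it is at least $\sigma d_T-C$ on invariant potentials, for some $\sigma,C>0$.

\subsection{Test configurations}
Let $X^{\rm div}$ be the set consisting of the trivial valuation and the valuations $c\operatorname{ord}_F$, with $c\in\mathbb Q_{>0}$ and $F$ a prime divisor over $X$. Let $A$ be the log discrepancy function on it.

Let $\cX$ be a normal test configuration dominating $X\times\mathbb P^1$, with central fiber $\sum b_FF$. Each $F$ induces $\nu_F=b_F^{-1}\operatorname{ord}_F|_{\mathbb C(X)}\in X^{\rm div}$. A $\mathbb Q$-Cartier divisor $B$ supported on the central fiber defines a function on $X^{\rm div}$. Its value at $\nu_F$ is $b_F^{-1}\operatorname{ord}_FB$, and it is compatible with pullback. We call $\cX$ \emph{snc} if it is smooth and its central fiber has simple normal crossing support.

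The semiample test configurations $\mathcal L=L+B$ give a set of functions $\cH^{\NA}(L)$. As in \cite{BHJ}, we put
\[
E_L^{\NA}(u)=\frac{\mathcal L^{n+1}}{(n+1)L^n},\qquad J^{\NA}(u)=\sup u-E_L^{\NA}(u).
\]
If $u$ is $T$-equivariant, $J_T^{\NA}(u)$ is the infimum of $J^{\NA}$ over the twists of $u$ by rational cocharacters of $T$.

\begin{de}\label{def-NA}
For $u\in\cH^{\NA}(L)$, we set
\begin{align*}
G^{\NA}(u)&=\sup\{E_M^{\NA}(w)\mid w\in\cH^{\NA}(M),\ w\le u+A\},\\
D^{\NA}(u)&=G^{\NA}(u)-E_L^{\NA}(u).
\end{align*}
\end{de}

\begin{lem}\label{finite}
Suppose that $u$ is given by $(\cX,\mathcal L)$ with $\cX$ snc, and let $w\in\cH^{\NA}(M)$. If $w\le u+A$ at the finitely many valuations $\nu_F$ of $\cX$, then $w\le u+A$ everywhere.
\end{lem}
\begin{proof}
Let $g$ be the function defined by $\mathcal M=K_{\cX/\mathbb P^1}+\cX_{0,\rm red}-\cX_0+\mathcal L$. Then $g=u+A$ at each $\nu_F$. Since $(\cX,\cX_{0,\rm red})$ is lc, $g\le u+A$ everywhere.

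Let $w$ be given by $\mathcal W$ on a higher model $\rho\colon\mathcal Y\to\cX$. The vertical divisor $\rho^*\mathcal M-\mathcal W$ is $\rho$-antinef and has effective pushforward. It is effective by the negativity lemma. Hence $w\le g$.
\end{proof}

In particular, if $\mathcal M$ is relatively semiample, then $G^{\NA}(u)=E_M^{\NA}(g)$. In that case $D^{\NA}(u)$ is given by the intersection formula that defines $\Lambda_\pi$.

\subsection{Algebraic rays}
A \emph{psh ray} is a psh path on $(0,\infty)$ with values in $\cE^1$. Every $u\in\cH^{\NA}(L)$ is represented by a smooth psh ray
\[
U_t=\frac1k\log\sum_j|s_j|^2_{k\phi_0}e^{\lambda_jt},\qquad s_j\in H^0(X,kL),
\]
which is unique up to a bounded function. We call it an \emph{algebraic ray}, and we take it invariant when $u$ is equivariant. We use the following facts. Apart from the formula for $J_T^{\NA}$, we apply them to $M$ as well.

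\begin{enumerate}[(R1)]
\item We have $E_L(U_t)/t\to E_L^{\NA}(u)$ by \cite{BHJ2}. For equivariant $u$, we have $\inf_{g\in T}J(g\cdot\bar U_t)/t\to J_T^{\NA}(u)$ by \cite{Hi,Li}.
\item Let $f_t$ be a real linear combination of algebraic rays, and let $f$ be the corresponding function on $X^{\rm div}$. Then
\[
\lim_{t\to\infty}\frac1t\log\int_Xe^{f_t}dV=\max_F\,(f-A)(\nu_F)=\sup_{X^{\rm div}}(f-A).
\]
Here $F$ runs over the components of the central fiber of any snc model on which all the terms are defined \cite{BJ17,BBJ}.
\item There is $m_0>0$ with the following property. Let $U\le0$ be a psh ray and let $m$ be sufficiently divisible. Then there is an algebraic ray $W$ such that $W_t\ge U_t-C_m$ for $t\ge1$ and
\begin{equation}\label{mult}
\int_Xe^{(m+m_0)W_t-mU_t}dV\le e^t
\end{equation}
along a sequence $t\to\infty$. If $U$ is invariant, then $W$ is invariant and comes from an equivariant test configuration.
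\end{enumerate}

Fact (R3) is the construction of \cite[\S5]{BBJ}, which we recall. The function $U$ extends across $\tau=0$. Its multiplier ideal $\mathfrak a_m=\mathcal J(mU)$ is cosupported on $X\times\{0\}$, and $\mathcal O((m+m_0)L)\otimes\mathfrak a_m$ is globally generated. Hence there is an algebraic ray $W=(m+m_0)^{-1}\log|\mathfrak a_m|^2+O(1)$. The lower bound for $W$ follows from the Ohsawa--Takegoshi theorem and $U\le0$. Local integrability of $|\mathfrak a_m|^2e^{-mU}$ says that $e^{-t}$ times the left side of \eqref{mult} is integrable on $[1,\infty)$. This gives \eqref{mult}.

\section{The adjoint Ding functional}\label{sec-D}

\subsection{Definition and regularity}
Let $u\in\cE^1(L)$. By (P1) and \cite{EGZ}, there is a unique bounded $\eta_0$-psh function $v_u$ such that
\[
\MA_M(v_u)=e^{v_u-u}dV=:\mu_u.
\]
It is increasing in $u$ and satisfies $v_{u+c}=v_u+c$. By the Aubin--Yau theorem, it is a K\"ahler potential depending smoothly on $u$ when $u$ is smooth.

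\begin{de}\label{def-D}
We set $G(u)=E_M(v_u)$. The \emph{adjoint Ding functional} is $D=G-E_L$. We call $u$ a \emph{solution} if $\MA_L(u)=\mu_u$.
\end{de}

Smooth solutions modulo constants correspond to the metrics \eqref{ake}, by $\omega=\omega_0+dd^cu$ and $\eta=\eta_0+dd^cv_u$. The functional $G$ is increasing and $1$-Lipschitz for the sup norm, and $D(u+c)=D(u)$. A change of the reference metrics changes $D$ by a constant.

The construction of $v_u$ is equivariant. Hence the cocycle property of the energy gives a homomorphism $\chi\colon T/T_c\to\mathbb R$ with
\begin{equation}\label{char}
D(g\cdot \bar u)=D(u)+\chi(g).
\end{equation}
In particular, $\chi=0$ if $D$ is bounded below on invariant potentials.

\begin{lem}\label{G}
For $u\in\cE^1(L)$ we have
\begin{equation}\label{sup}
G(u)=\max_{v\in\cE^1(M)}\Big(E_M(v)-\log\int e^{v-u}dV\Big).
\end{equation}
If $u'\in\cE^1(L)$ and $u'\le u+f$ with $f$ continuous, then $G(u')\le G(u)+\int f\,d\mu_u$. Moreover, $G$ is $L^1$-continuous on each $\cE^1_C$.
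\end{lem}
\begin{proof}
Jensen's inequality and (P2) give
\[
\log\int e^{v-u-f}dV\ge\int(v-v_u-f)\,d\mu_u\ge E_M(v)-E_M(v_u)-\int f\,d\mu_u .
\]
For $f=0$ this proves \eqref{sup}, with the maximum attained at $v_u$. Applying \eqref{sup} to $u'$ then gives the second assertion.

In \eqref{sup} we may assume $\sup v=0$. For $u\in\cE_C^1$, the integral is then bounded below by a positive constant, by Jensen's inequality. It changes by at most $\|e^{-u}-e^{-u'}\|_{L^1}$ when $u$ is replaced by $u'$. Continuity follows from (P1).
\end{proof}

\begin{lem}\label{reg}
A minimizer of $D$ on $\cE^1(L)$, or on its invariant part, is a solution. Solutions are smooth K\"ahler potentials. For the solutions $u$ in a fixed $\cE^1_C$, the pairs $(u,v_u)$ are bounded in every $C^k$.
\end{lem}
\begin{proof}
Let $u$ be a minimizer and let $f$ be continuous, and invariant in the second case. Lemma \ref{G} gives
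\[
E_L(P(u+tf))-E_L(u)\le G(P(u+tf))-G(u)\le t\int f\,d\mu_u
\]
for all real $t$. By (P2), $\int f\,\MA_L(u)=\int f\,d\mu_u$. In the second case both measures are invariant. So $u$ is a solution in both cases.

Let $u\in\cE^1_C$ be a solution. Since $\mu_u$ has mass one, $\sup v_u$ is bounded. Thus $e^{v_u-u}$ is bounded in $L^2$ by (P1). Ko\l odziej's estimate \cite{Ko} bounds $u$ and $v_u$ uniformly. The logarithm of the density is now a difference of bounded quasi-psh functions. So the Laplacian estimate in the appendix of \cite{BBEGZ} bounds $dd^cu$ and $dd^cv_u$. The density is therefore bounded in $C^{1,\alpha}$. The Evans--Krylov estimate in the form of \cite{Wa} and the Schauder estimates finish the proof.
\end{proof}

\subsection{Convexity}
Consider a smooth polarized family over a disc with coordinate $s$. Let $\phi$ be a smooth metric on $L$. Let $\psi$ be the metric on $M$ whose normalized Monge--Amp\`ere measure on each fiber is $e^{\psi-\phi}$. Write $\omega=dd^c\phi$ and $\eta=dd^c\psi$ on the total space.

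Let $\xi_\eta$ be the $\eta$-horizontal lift of $\partial_s$, and put $c(\eta)=|\xi_\eta|^2_\eta$. The identity of Schumacher \cite{Sch}, in the twisted form of P\u aun \cite{Pa}, reads
\begin{equation}\label{paun}
(1-\Delta_\eta)\,c(\eta)=|\bar\partial\xi_\eta|_\eta^2+|\xi_\eta|^2_\omega .
\end{equation}
Here $\bar\partial$ and $\Delta_\eta$ are taken along the fibers. The symbol $|\cdot|^2_\omega$ denotes the Hermitian form of $\omega$, whether or not it is positive. By the maximum principle,
\begin{equation}\label{semipos}
\omega\ge0\quad\Longrightarrow\quad\eta\ge0 .
\end{equation}

\begin{lem}\label{convex}
If $U$ is a smooth psh path, then so is $(v_{U_t})$. The functionals $G$ and $D$ are convex along the geodesic joining two K\"ahler potentials. Every solution minimizes $D$.
\end{lem}
\begin{proof}
The first assertion is \eqref{semipos} for the trivial family. The second follows from it by (P3).

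Let $u_t$ be the geodesic from a solution $u$ to a K\"ahler potential. By \eqref{sup} with $v=v_u$, and by (P2),
\[
D(u_t)-D(u)\ge-\log\int e^{u-u_t}d\mu_u-\int(u_t-u)\,d\mu_u=O(t^2).
\]
By convexity, $D(u_t)\ge D(u)$ for all $t$. Every element of $\cE^1(L)$ is a decreasing limit of K\"ahler potentials, and $D$ converges along such a sequence. So $u$ is a minimizer.
\end{proof}

\subsection{Uniqueness}
At a solution $(\omega,\eta)$, the linearization of the system $\MA_L(u)=\MA_M(v)=e^{v-u}dV$ is
\begin{equation}\label{lin}
\Delta_\omega a=b-a=\Delta_\eta b .
\end{equation}

\begin{lem}\label{kernel}
If real functions $a,b$ satisfy \eqref{lin}, then $\nabla_\omega a=\nabla_\eta b$, and this vector field is holomorphic.
\end{lem}
\begin{proof}
We integrate with respect to the common normalized volume form of $\omega$ and $\eta$. Put $\zeta=\nabla_\eta b$ and $Q=-\int a(b-a)$. The Bochner formula and \eqref{ake} give
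\[
\|\bar\partial\zeta\|_\eta^2=\int(b-a)^2+\|\zeta\|_\eta^2-\|\zeta\|^2_\omega=Q-\|\zeta\|_\omega^2,
\]
since $\|\zeta\|^2_\eta=-\int b(b-a)$. Integration by parts also gives $\|\nabla_\omega a\|^2_\omega=Q$ and $\langle\zeta,\nabla_\omega a\rangle_\omega=\int\zeta(a)=Q$. Therefore
\[
\|\bar\partial\zeta\|_\eta^2+\|\zeta-\nabla_\omega a\|_\omega^2=0.\qedhere
\]
\end{proof}

\begin{prop}\label{unique}
Suppose that a solution exists. Then $\Gamma$ is reductive, and every solution has an invariant $\Gamma$-translate. The invariant solutions form a single $T$-orbit modulo constants.
\end{prop}
\begin{proof}
Let $\zeta\in\operatorname{Lie}\Gamma$, and write $\zeta=\nabla_\omega a=\nabla_\eta b$ with complex functions $a,b$. Both $\Delta_\omega a$ and $\Delta_\eta b$ equal $\operatorname{div}\zeta$. Equation \eqref{ake} gives $\bar\partial\operatorname{div}\zeta=\bar\partial(b-a)$. So \eqref{lin} holds after adding a constant to $b$.

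The system \eqref{lin} is real, so Lemma \ref{kernel} applies to the real and imaginary parts of $(a,b)$. Thus $\operatorname{Lie}\Gamma$ is the complexification of the Lie algebra of the compact subgroup that preserves $\omega$ and $\eta$. Hence $\Gamma$ is reductive. The second assertion follows from the conjugacy of maximal tori.

Now fix an invariant solution. If $(a,b)$ is a real invariant solution of \eqref{lin}, then $a$ generates a Hamiltonian Killing field commuting with $T_c$. By maximality of $T$, this field lies in $\operatorname{Lie}T_c$. So the invariant kernel of the elliptic system \eqref{lin} is the tangent space to the orbit of the solution under $T$ and the addition of constants. By the implicit function theorem, the nearby invariant solutions lie on a manifold whose dimension is that of the kernel. They therefore lie on this orbit.

Finally, join two invariant solutions by a geodesic. By Lemmas \ref{convex} and \ref{reg}, it consists of solutions and is continuous in every $C^k$. So it stays in one orbit.
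\end{proof}

\section{Slopes of the adjoint Ding functional}\label{sec-slope}

We first treat algebraic rays.

\begin{prop}\label{slope}
If $U$ is an algebraic ray for $u\in\cH^{\NA}(L)$, then $D(U_t)/t\to D^{\NA}(u)$.
\end{prop}
\begin{proof}
By (R1), it suffices to treat $G$. Let $w\in\cH^{\NA}(M)$ satisfy $w\le u+A$. Inserting its algebraic ray into \eqref{sup} and using (R2), we get $\liminf G(U_t)/t\ge E_M^{\NA}(w)$. Hence $\liminf G(U_t)/t\ge G^{\NA}(u)$.

For the converse, we subtract an affine function of $t$ and assume $U\le-\sup v_0$. Then $V_t:=v_{U_t}\le0$, and $V$ is a psh ray by Lemma \ref{convex}. Apply (R3) to $V$. This gives an algebraic ray $W$ for some $w_m\in\cH^{\NA}(M)$. Since $W\ge V-C_m$,
\begin{equation}\label{wm}
E_M^{\NA}(w_m)\ge\limsup_{t\to\infty}G(U_t)/t .
\end{equation}

Put $\theta=m/(m+1)$, so that $\theta+\theta/m=1$. We have
\[
\theta\Big(\frac{m+m_0}{m}W-U\Big)=\theta(V-U)+\frac\theta m\big((m+m_0)W-mV\big).
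\]
Recall that $\int e^{V_t-U_t}dV=1$. By H\"older's inequality and \eqref{mult}, the exponential of the left side has integral at most $e^{\theta t/m}$ along a sequence $t\to\infty$. Then (R2) yields
\[
\frac{m+m_0}{m}\,w_m\le u+\Big(1+\frac1m\Big)A+\frac1m .
\]

Fix an snc model for $u$ and a rational number $\epsilon>0$. For large $m$, we obtain $w_m-\epsilon\le u+A$ at the finitely many valuations of this model. By Lemma \ref{finite}, this holds everywhere. Hence $E_M^{\NA}(w_m)\le G^{\NA}(u)+\epsilon$, and \eqref{wm} completes the proof.
\end{proof}

The following estimate for arbitrary rays is the key to existence.

\begin{prop}\label{key}
There is a constant $C$, depending only on $(X,L)$, with the following property. Let $U$ be a psh ray with $\sup U_t=0$ and $E_L(U_t)\ge-t$. Let $u_m\in\cH^{\NA}(L)$ correspond to the ray $W$ given by {\rm(R3)}. Then
\[
\limsup_{t\to\infty}\frac{G(U_t)}t\ge\frac m{m+2}\,G^{\NA}(u_m)-\frac Cm .
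\]
\end{prop}
\begin{proof}
Let $w\in\cH^{\NA}(M)$ satisfy $w\le u_m+A$, and let $V$ be its algebraic ray. Put $\theta=m/(m+2)$, so that $\theta+2\theta/m=1$. Then
\[
\theta V-U=\theta(V-W)+\frac\theta m\big((m+m_0)W-mU\big)+\frac\theta m(-m_0W-2U).
\]
We apply H\"older's inequality to these three terms, along the sequence in (R3).
\begin{itemize}
\item By (R2), $\log\int e^{V_t-W_t}dV\le o(t)$.
\item By \eqref{mult}, the logarithm of the second integral is at most $t$.
\item Since $W\ge U-C_m$, (P4) bounds the logarithm of the third integral by $C't+O_m(1)$. Here $C'$ is the constant of (P4) for $p=m_0+2$, which does not depend on $m$.
\end{itemize}
Thus, along this sequence,
\[
\log\int e^{\theta V_t-U_t}dV\le\frac{1+C'}m\,t+o(t).
\]
The function $\theta V_t$ is $\eta_0$-psh, and $E_M(\theta V_t)\ge\theta E_M(V_t)$ by concavity. Inserting it into \eqref{sup}, we obtain
\[
\limsup_{t\to\infty}G(U_t)/t\ge\theta E_M^{\NA}(w)-(1+C')/m.
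\]
It remains to take the supremum over $w$.
\end{proof}

\section{The Yau--Tian--Donaldson correspondence}\label{sec-ytd}

The implication (i)$\Rightarrow$(ii) below is the argument of Darvas--Rubinstein \cite{DR}. The treatment of the torus in (iii)$\Rightarrow$(ii) is modelled on \cite{Li}.

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is contained in Proposition \ref{unique}. By approximation, $T$-coercivity can be tested on invariant K\"ahler potentials.

\smallskip
(ii)$\Rightarrow$(i). Here $\chi=0$. By (P5), we can translate a minimizing sequence of invariant potentials into some $\cE_C^1$. By (P1) and Lemma \ref{G}, an $L^1$-limit is a minimizer among invariant potentials. Lemma \ref{reg} shows that it is a smooth solution.

\smallskip
(i)$\Rightarrow$(ii). By Proposition \ref{unique}, we may take an invariant solution as the reference metric. Then $0$ minimizes $D$, and $\chi=0$.

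Suppose that (ii) fails. Then there are invariant K\"ahler potentials $u_j=\bar u_j$ with $d_T(u_j)\to\infty$ and $D(u_j)-D(0)=o(d_T(u_j))$. After translating by $T$, we have $d_1(0,u_j)\le d_T(u_j)+1$. Let $w_j$ be the point at distance $2$ from $0$ on the geodesic to $u_j$. Then $E_L(w_j)=0$ and $d_T(w_j)\ge1$. By convexity, $D(w_j)\to D(0)$.

A subsequence converges in $L^1$ to some $w$, with $G(w)=D(0)$ and $E_L(w)\ge0$. Since $D(w)\ge D(0)$, we get $E_L(w)=0$. So $w$ is an invariant minimizer, and $w_j\to w$ in $d_1$. Proposition \ref{unique} gives $d_T(w)=0$, which is a contradiction.

\smallskip
(ii)$\Rightarrow$(iii). Divide the coercivity inequality along an invariant algebraic ray by $t$. Then apply Proposition \ref{slope}, (P5) and (R1).

\smallskip
(iii)$\Rightarrow$(ii). The pullbacks of $\phi_0$ by a cocharacter of $T$ form, up to a bounded function, the algebraic ray of a product test configuration. By Proposition \ref{slope} and (iii), the slope of $D$ along it is nonnegative. This also applies to the inverse cocharacter, so $\chi=0$.

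Suppose that (ii) fails. Choose invariant K\"ahler potentials $u_j$ with
\[
\sup u_j=0,\qquad D(u_j)\le d_T(u_j)/j-j,\qquad d_1(0,\bar u_j)\le d_T(u_j)+1 .
\]
Put $t_j=-E_L(u_j)$. Since $D$ is bounded below on each $\cE^1_C$, we have $t_j\to\infty$. By (P5), $D(u_j)\le o(t_j)$.

Let $(u_{j,t})_{0\le t\le t_j}$ be the geodesic from $0$ to $u_j$. Then $\sup u_{j,t}=0$ and $E_L(u_{j,t})=-t$. The path $\bar u_{j,t}$ is also a geodesic. So the triangle inequality and (P5) give a constant $c>0$ such that, for large $j$,
\begin{equation}\label{far}
d_T(u_{j,t})\ge\frac t{t_j}d_1(0,\bar u_j)-1\ge ct-1 .
\end{equation}

A subsequence converges in $L^1_{\rm loc}(X\times(0,\infty))$ to an invariant psh path $U$. The functions $t\mapsto\int u_{j,t}\,dV$ are convex, so they converge pointwise to $\int U_t\,dV$. Together with Hartogs' lemma, this shows that $u_{j,t}\to U_t$ in $L^1$ for every $t>0$. By (P1), Lemma \ref{G} and the convexity of $G$,
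\[
\sup U_t=0,\qquad E_L(U_t)\ge-t,\qquad G(U_t)\le G(0)-t .
\]

Let $W^m$ and $u^{\NA}_m\in\cH^{\NA}(L)$ be given by (R3) for $U$. Since $W^m\ge U-C_m$,
\[
E_L^{\NA}(u^{\NA}_m)\ge\lim_{t\to\infty}E_L(U_t)/t\ge-1 .
\]
On the other hand, (iii) and Proposition \ref{key} give
\[
E_L^{\NA}(u^{\NA}_m)+\sigma J_T^{\NA}(u^{\NA}_m)\le G^{\NA}(u^{\NA}_m)\le-1+O(1/m).
\]
It follows that $E_L^{\NA}(u^{\NA}_m)\to-1$, that $J_T^{\NA}(u^{\NA}_m)\to0$, and that $E_L(U_t)/t\to-1$.

The function $E_L(U_t)$ is convex and nonpositive, with slope $-1$ at infinity. So it is at most $-t$, and hence equal to $-t$. By (P1), $u_{j,t}\to U_t$ in $d_1$. Thus \eqref{far} gives $d_T(U_t)\ge ct-1$.

Finally, (P1) and $W^m+C_m\ge U$ give
\[
d_1(\bar U_t,\bar W_t^m)\le2\big(E_L(W_t^m)+C_m+t\big).
\]
Using (P5) and (R1) and letting $t\to\infty$, we obtain
\[
c\le2\big(E_L^{\NA}(u^{\NA}_m)+1\big)+C\,J_T^{\NA}(u^{\NA}_m).
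\]
The right side tends to $0$ as $m\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(1) Replace $L$ by $\lambda L$, so that $\delta(X,L)>1$. By Zhang's theorem \cite{Zh}, $\int e^{-p(u-E_L(u))}dV$ is uniformly bounded for every $0<p<\delta(X,L)$. Fix such a $p>1$. Fix also $\alpha\in(0,1)$ such that $\int e^{-\alpha u}dV$ is uniformly bounded for $\sup u=0$.

Write $1=\theta p+(1-\theta)\alpha$, so that $0<\theta p<1$. By H\"older's inequality and \eqref{sup} with $v=0$,
\[
G(u)\ge-\log\int e^{-u}dV\ge\theta p\,E_L(u)-C\qquad(\sup u=0).
\]
Hence $D\ge(1-\theta p)J-C$, and a solution exists by Theorem \ref{main}. Since $\chi=0$, the functional $J$ is bounded on $T\cdot0$. This forces $T$ to be trivial. As $\Gamma$ is connected and reductive, it is trivial.

(2) Put $r=1/\lambda$ and $c_r=(L+rK_X)^n/L^n$. For $\omega\in2\pi c_1(L)$, consider
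\[
\frac1r\left(\frac{(\omega-r\Ric\omega)^n}{\omega^n}-c_r\right)=0 .
\]
The left side is polynomial in $r$ and has mean zero with respect to $\omega^n$. At $r=0$ this is the cscK equation. Its linearization at the cscK metric is the Lichnerowicz operator, which is invertible modulo constants because $\Gamma$ is trivial.

The implicit function theorem in $C^{4,\alpha}$ and elliptic regularity give solutions $\omega(r)$ for small $r$, converging smoothly to the cscK metric. The pair $(\lambda\omega(r),\ \lambda\omega(r)-\Ric\omega(r))$ solves \eqref{ake}.
\end{proof}

\section{An application to the adjoint CM line bundle}\label{sec-pos}

\begin{proof}[Proof of Theorem \ref{pos}]
We regard $\Lambda_\pi$ as a combination of Deligne pairings. Choose metrics $\phi_0$ on $L$ and $\psi_0$ on $M$ induced by relative projective embeddings. They induce a metric $h_0$ on $\Lambda_\pi$, which is continuous by \cite{Mo}. Let $S^\circ\subset S$ be the locus of smooth fibers, and let $D_s$ be the adjoint Ding functional of $X_s$. On $S^\circ$ we put
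\[
h(s)=h_0(s)+\inf D_s .
\]
The infimum may be taken over K\"ahler potentials, and these extend to nearby fibers. So $h$ is upper semicontinuous. By Lemma \ref{convex}, $h(0)>-\infty$.

Let $U$ be a smooth family of K\"ahler potentials over a disc in $S^\circ$. Put $\phi=\phi_0+U$, and define $\psi,\omega,\eta$ as in \eqref{paun}. Then $h_0+D_s(U_s)$ is the Deligne metric induced by $\phi$ and $\psi$. Hence
\begin{equation}\label{curv}
\partial_s\partial_{\bar s}\big(h_0+D_s(U_s)\big)=\int_{X_s}c(\eta)\,\MA_M(v_{U_s})-\int_{X_s}c(\omega)\,\MA_L(U_s).
\end{equation}

\smallskip\noindent
\emph{Step 1: $h$ is plurisubharmonic on $S^\circ$.} This is a form of Kiselman's minimum principle. Let $\mathbb D\subset S^\circ$ be a small closed holomorphic disc with center $s_1$, identified with the unit disc. Let $g>h$ be a continuous function on $\partial\mathbb D$, and let $\epsilon>0$.

Cover $\partial\mathbb D$ by finitely many arcs, each carrying a smooth family of K\"ahler potentials with $h_0+D_s<g$. Interpolate affinely between these families on short subarcs. The values of $D_s$ there are bounded independently of the length of the subarcs. So we obtain smooth boundary data $u$ for which the mean of $h_0+D_s(u_s)$ is at most the mean of $g$ plus $\epsilon$.

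Extend $u$ to a family of K\"ahler potentials over $\mathbb D$, and add a large multiple of $|s|^2-1$. This gives a K\"ahler form $\omega_1$ on $\pi^{-1}(\mathbb D)$. For $0<\epsilon'<1$, its potential is a subsolution of the Dirichlet problem
\[
(dd^c(\phi_0+U))^{n+1}=\epsilon'\omega_1^{n+1},\qquad U|_{\pi^{-1}(\partial\mathbb D)}=u .
\]
So this problem has a smooth solution with $\omega>0$ (see \cite{Bo12}).

By \eqref{semipos}, the first term of \eqref{curv} is nonnegative. The second term is the fiber integral of $\omega^{n+1}$ up to a fixed factor, so it is $O(\epsilon')$. Therefore
\[
h(s_1)\le h_0(s_1)+D_{s_1}(U_{s_1})\le\frac1{2\pi}\int_{\partial\mathbb D}g+\epsilon+O(\epsilon').
\]
Letting $\epsilon'\to0$, then $\epsilon\to0$, and then $g\downarrow h$, we get the submean inequality.

\smallskip\noindent
\emph{Step 2: $h-h_0$ is locally bounded above near $S\setminus S^\circ$.} Let $z_i$ be the coordinates of a local embedding of $\cX$, and let $ds$ be a local generator of $K_S$. For $|I|=n$, the form $dz_I\wedge\pi^*ds$ is a section of $K_{\cX}$ on the smooth locus. By normality, a power of it extends to a section of a Cartier multiple of $K_{\cX}$. So it has locally bounded norm for the metric $\psi_0-\phi_0$.

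It follows that $\MA_M(0)\le C\,dV_s$ on the smooth fibers, with $C$ locally uniform on $S$. For every $v\in\cE^1(M_s)$, Jensen's inequality and (P2) give
\[
\log\int e^v\,dV_s\ge\int v\,\MA_M(0)-\log C\ge E_M(v)-\log C .
\]
By \eqref{sup}, $\inf D_s\le D_s(0)\le\log C$.

By Steps 1 and 2, $h$ extends to a semipositive singular metric on $\Lambda_\pi$ over $S$. So $\Lambda_\pi$ is pseudo-effective.

\smallskip\noindent
\emph{Step 3: bigness.} Suppose that $\Gamma$ is trivial for $X_0$. On the fibers near $X_0$, consider the system
\[
\log\frac{\MA_L(u)}{dV_s}=v-u-\int u\,dV_s,\qquad\log\frac{\MA_M(v)}{dV_s}=v-u .
\]
Both Monge--Amp\`ere measures have mass one. So the solutions of this system are exactly our solutions normalized by $\int u\,dV_s=0$.

The linearization on $X_0$ is elliptic of index zero. If $(a,b)$ lies in its kernel, integrating the two equations gives $\int a\,dV_0=0$, and then \eqref{lin} holds. By Lemma \ref{kernel}, $a=b=0$. Hence the solution on $X_0$ deforms smoothly to solutions $U_s$ for $s$ near $0$. By Lemma \ref{convex}, $h=h_0+D_s(U_s)$ there.

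Restrict to a disc near $0$. The two measures in \eqref{curv} now coincide, and we denote them by $\mu_s$. We have $|\xi_\eta|^2_\omega=c(\omega)+|\xi_\eta-\xi_\omega|^2_\omega$. Integrating \eqref{paun} therefore gives
\begin{equation}\label{wp}
\partial_s\partial_{\bar s}h=\int_{X_s}\big(|\bar\partial\xi_\eta|^2_\eta+|\xi_\eta-\xi_\omega|_\omega^2\big)\,d\mu_s .
\end{equation}
The form $\bar\partial\xi_\eta$ represents the Kodaira--Spencer class of $\partial_s$. So the positive current $dd^ch$ is smooth and strictly positive near $0$ if the Kodaira--Spencer map is injective. By \cite{Bo02}, a class is big if it contains a positive current whose absolutely continuous part has positive volume. Hence $\Lambda_\pi$ is big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ample}]
Let $S'$ be a resolution of a positive-dimensional subvariety of $S$, and pull the family back to $S'$. Step 3 applies at every point of $S'$. So $h$ is smooth, with semipositive curvature given by \eqref{wp}.

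Suppose that the Kodaira--Spencer map is nowhere injective on $S'$. Near a general point its kernel is a nonzero subbundle, and the family is locally trivial along any integral curve of this subbundle. The locus in $S$ of fibers isomorphic to a given one is a countable union of constructible sets. As it is uncountable here, it contains a dense open subset of a curve. This contradicts the assumption.

So the curvature is strictly positive somewhere, and $(\Lambda_\pi|_{S'})^{\dim S'}>0$. The Nakai--Moishezon criterion completes the proof.
\end{proof}

\end{document}
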